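# The sign of a polyharmonic Green function is decided on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a smooth convex domain, the Dirichlet Green function of $(-\Delta)^m$ is nonnegative if and only if its leading coefficient on $\partial\Omega\times\partial\Omega$ is nonnegative. A version with lower order terms has two applications in balls of any dimension. We find the exact interval of $M$ on which $(-\Delta)^m+M$ has a positive Green function, with both endpoints given by the spectrum. We also extend Boggio's positivity theorem to all products $\prod_j(-\Delta+a_j)$ with $a_j\ge0$, and to the compressed plate up to its buckling load.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded domain with $C^\infty$ boundary $\Gamma$ and outer unit normal $n$. Let $L=P(-\Delta)$, where $P$ is a real monic polynomial of degree $m\ge1$, and consider

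$$Lu=f\ \text{ in }\Omega,\qquad u=\partial_nu=\dots=\partial_n^{m-1}u=0\ \text{ on }\Gamma .$$

We call $L$ *coercive* if its lowest eigenvalue is positive. We call it *positivity preserving* if it is invertible and its Green function $G$ is nonnegative. The *boundary kernel* is

$$\kappa(\eta,\zeta)=\partial_{n(\eta)}^m\partial_{n(\zeta)}^mG(\eta,\zeta),\qquad \eta,\zeta\in\Gamma,\quad \eta\ne\zeta .$$

Since $G$ vanishes to order $m$ on $\Gamma$ in each variable, $G\ge0$ implies $\kappa\ge0$.

### Known results

For a disconjugate ordinary differential operator $T$, Cabada and Saavedra [3, 4] found the exact interval of $M$ on which the Green function of $T+M$ keeps the sign of that of $T$. One endpoint is given by the first eigenvalue. At the other, the Green function degenerates at a corner of its square of definition, and this too is a spectral condition. Their proofs count zeros, which is a one-dimensional method.

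In higher dimensions, Boggio [1] proved $G>0$ for $(-\Delta)^m$ in a ball. Boggio and Hadamard [13] expected positivity for $\Delta^2$ on convex planar domains. This is false: Garabedian [8] found an ellipse on which $\kappa$ takes negative values. Positivity survives small perturbations of the operator (Grunau–Sweers [12]) and of the ball (see [11]). It fails for $\Delta^2+M$ with large $M$ [6].

Grunau and Robert [11, §2] showed that, for $d\ge3$, positivity is lost through a degeneracy at two distinct points, each interior or on the boundary. They discussed deformations of a ball into an ellipsoid, and $\Delta^2+M$ in a ball. They conjectured that the transition occurs at two *boundary* points.

For $\Delta^2-\tau\Delta$, positivity is known on an interval, including compression below the buckling load (Grunau [10]), and for radial loads in a ball when $\tau\ge0$ (Laurençot–Walker [16]). It also holds for $\tau$ above a threshold that depends on the load [5, 7]. Cassani and Tarsia, working in dimensions two and three, further state that positivity passes from $\Delta^2$ to $\Delta^2-\tau\Delta$ for $\tau\ge0$ [5, Corollary 5.2]. That statement overlaps with a special case of Theorem C below, and we do not use it.

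### New results

**Theorem A.** *Let $\Omega$ be convex and let $L$ be coercive in $\Omega$. Then $L$ is positivity preserving in every dilate $R\Omega$, $0<R\le1$, if and only if its boundary kernel is nonnegative for every such dilate. In particular:*

1. *$(-\Delta)^m$ is positivity preserving in $\Omega$ if and only if $\kappa\ge0$.*
2. *For $M\ge0$, $(-\Delta)^m+M$ is positivity preserving in $\Omega$ if and only if the boundary kernel of $(-\Delta)^m+M'$ is nonnegative for all $M'\in[0,M]$.*

Thus Garabedian's obstruction is the only one on convex domains. The Green function cannot change sign before its boundary kernel does, which confirms the prediction of Grunau and Robert for these domains.

Let $B$ be the unit ball and $\mathcal Y_\ell$ the space of spherical harmonics of degree $\ell$. Let $\lambda_{\ell,j}$, $j\ge1$, be the Dirichlet eigenvalues of $(-\Delta)^m$ in $B$ on the functions $v(r)Y(\theta)$, for a fixed nonzero $Y\in\mathcal Y_\ell$. Let $\lambda_1$ be the lowest of all these eigenvalues. For $M\ge0$ put

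$$\Theta(M)=\lim_{\rho\uparrow1}\sum_{\ell\ge0}(-\rho)^\ell\,\dim\mathcal Y_\ell\sum_{j\ge1}\frac{M}{\lambda_{\ell,j}+M}.$$

**Theorem B.** *Let $m\ge2$. The limit above exists, and the equation $\Theta(M)=2^{-d}$ has a least positive root $M_c$. The operator $(-\Delta)^m+M$ is positivity preserving in $B$ if and only if*

$$-\lambda_1<M\le M_c .$$

*In this range $G>0$. At $M=M_c$, the boundary kernel vanishes at antipodal points.*

For the clamped disc, numerical evaluation gives approximately $-104.4<M\le87.9$. No numerical value is used in the proofs.

**Theorem C.** *Let $a_1,\dots,a_{m-1}\ge0$ and $a_m\in\mathbb R$. If $\prod_{j=1}^m(-\Delta+a_j)$ is coercive in $B$, as it is when $a_m\ge0$, then its Green function in $B$ is strictly positive.*

*The operator $\Delta^2-\tau\Delta$ is positivity preserving in $B$ if and only if $\tau>-j_{d/2,1}^2$, where $j_{d/2,1}$ is the first positive zero of the Bessel function $J_{d/2}$.*

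Theorem B is the counterpart in balls of the Cabada–Saavedra interval. Theorem C is the counterpart of the principle that disconjugacy implies constant sign.

The proof of Theorem A dilates the domain about a boundary point. This produces a linear transport equation whose collision kernel is $\kappa$ times a factor that is nonnegative by convexity.

Deducing positivity from Hadamard's variational formula is an idea used by Hedenmalm, Jakobsson and Shimorin [15]. For weighted bilaplacians on the disc, they exploit the sign of a boundary kernel along a Hele-Shaw flow. In a disc, our transport equation is related to the recursions of Levy and Tsitsiklis [17]. Section 6 builds on the idea, going back to Hartman and Watson [14], of obtaining positive kernels on spheres from Bessel functions regarded as functions of the squared order.

## 2. Boundary operators

Let $\mathcal E$ consist of the $u\in C^\infty(\overline\Omega)$ whose derivatives of order at most $m-2$ vanish on $\Gamma$. Put

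$$\gamma_0u=(-\partial_n)^{m-1}u|_\Gamma,\qquad\gamma_1u=(-\partial_n)^mu|_\Gamma .$$

For $u,v\in\mathcal E$,

$$\int_\Omega(vLu-uLv)=\int_\Gamma(\gamma_1u\,\gamma_0v-\gamma_0u\,\gamma_1v).\tag{1}$$

To see this, note that the lower order terms of $L$ are symmetric on $\mathcal E$. With $\mathcal D^{2j}=\Delta^j$ and $\mathcal D^{2j+1}=\partial_n\Delta^j$, Green's identity for $\Delta^m$ has boundary integrand $\sum_j(-1)^j\mathcal D^jv\,\mathcal D^{2m-1-j}u$. Only $j=m-1$ and $j=m$ contribute. On $\Gamma$ we have $\mathcal D^{m-1}u=(-1)^{m-1}\gamma_0u$ and $\mathcal D^mu=(-1)^m\gamma_1u+c\,\gamma_0u$, with a function $c$ independent of $u$. This gives (1).

Suppose $L$ is invertible. For $g\in C^\infty(\Gamma)$, let $Hg\in\mathcal E$ solve $LHg=0$, $\gamma_0Hg=g$. Put $Kg=\gamma_1Hg$.

We use three standard facts about elliptic boundary problems [2, 9]:

- $G$ is smooth on $\overline\Omega\times\overline\Omega$ off the diagonal.
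- Solutions of invertible problems depend smoothly on parameters in the coefficients and data.
- $K$ is a pseudodifferential operator of order one on $\Gamma$.

By (1),

$$\int_\Omega f\,Hg=\int_\Gamma g\,\gamma_1Gf.\tag{2}$$

So $H$ has kernel $H(x,\zeta)=(-\partial_{n(\zeta)})^mG(x,\zeta)$, and $K$ has kernel $\kappa$ off the diagonal. In particular, $G\ge0$ implies $H\ge0$.

For $\xi\in\Gamma$ and $\zeta\in\mathbb R^d$, set $V_\zeta(\xi)=(\xi-\zeta)\cdot n(\xi)$. Define

$$Q\varphi(\zeta)=K[V_\zeta\varphi](\zeta),\qquad\zeta\in\Gamma .$$

The smooth function $V_\zeta(\xi)$ vanishes to second order on the diagonal of $\Gamma\times\Gamma$. Hence $Q$ is a pseudodifferential operator of order $-1$. It is therefore compact on $C(\Gamma)$, gains one Sobolev derivative, and is given by the absolutely convergent integral

$$Q\varphi(\zeta)=\int_\Gamma\kappa(\zeta,\xi)V_\zeta(\xi)\varphi(\xi)\,d\sigma(\xi).\tag{3}$$

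If $\Omega$ is convex and $\kappa\ge0$, then $Q$ preserves nonnegative functions.

## 3. Proof of Theorem A

Necessity has already been noted. Assume $0\in\Omega$.

Rescaling turns $L$ on $x+R\Omega$ into $L_R=R^{2m}P(-R^{-2}\Delta)$ on $\Omega$. These operators are coercive and depend smoothly on $R\in[0,1]$, with $L_0=(-\Delta)^m$. In this section, $G_R,H_R,K_R,Q_R$ denote the operators associated with $L_R$ on $\Omega$.

Fix $f\in C_c^\infty(\mathbb R^d)$. Let $U$ solve the Dirichlet problem $LU=f$ in $x+R\Omega$, and put

$$F_f(R,x,\zeta)=(\gamma_1U)(x+R\zeta),\qquad\zeta\in\Gamma .$$

Rescaling gives $F_f=R^m\gamma_1G_R[f(x+R\,\cdot)]$. Hence, uniformly in $x$ and $\zeta$,

$$F_f(R,x,\zeta)=R^mf(x)T(\zeta)+O(R^{m+1}),\qquad T:=\gamma_1G_01.\tag{4}$$

**Lemma 1.** *For $z\in\mathbb R^d$ and $\zeta\in\Gamma$,*

$$\frac d{dR}F_f(R,z-R\zeta,\zeta)=\frac1R\,Q_R\big[F_f(R,z-R\zeta,\cdot)\big](\zeta).\tag{5}$$

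*For $f,\tilde f\in C_c^\infty(\mathbb R^d)$, Hadamard's formula holds:*

$$\int_\Omega\tilde f\,Gf=\int_0^1R^{d-1}\int_\Gamma(\xi\cdot n)\,F_f(R,0,\xi)F_{\tilde f}(R,0,\xi)\,d\sigma(\xi)\,dR.\tag{6}$$

*Proof.* For any $z,\zeta\in\mathbb R^d$, let $U_R$ be the solution in $\Omega_R=z+R(\Omega-\zeta)$. It is smooth up to the boundary, jointly with $R$, and $\dot U=\partial_RU_R$ satisfies $L\dot U=0$.

The derivatives of $U_R$ of order at most $m-1$ vanish at the boundary point $z+R(\xi-\zeta)$. Differentiating these identities in $R$ shows that $\dot U\in\mathcal E(\Omega_R)$ and that

$$\gamma_0\dot U=V_\zeta(\xi)\,\gamma_1U_R$$

at this point.

If $\zeta\in\Gamma$, then $z$ lies on every $\partial\Omega_R$, always with normal $n(\zeta)$. So the left side of (5) equals $\gamma_1\dot U(z)$. After rescaling, this is $R^{-1}K_R[\gamma_0\dot U](\zeta)$, which proves (5).

For $z=\zeta=0$ we have $\frac d{dR}\int_{R\Omega}\tilde fU_R=\int_{R\Omega}\tilde f\dot U$. Apply (2) in $R\Omega$ and integrate in $R$ to obtain (6). ∎

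Equation (5) is singular at $R=0$, so we need the spectral radius of $Q_0$. The next argument is of the kind used for the Cosserat spectrum in elasticity.

**Lemma 2.** *We have $T\ne0$ and $Q_0T=mT$. If $Q_0\varphi=\mu\varphi$ with $\mu\ge m$ and a real nonzero $\varphi\in C(\Gamma)$, then $\mu=m$ and $\varphi$ is a multiple of $T$.*

*Proof.* Apply Lemma 1 to $(-\Delta)^m$, with $f=\tilde f=1$ near $\overline\Omega$. For dilates contained in $\Omega$ we have $F_f=R^mT$. So (5) gives $Q_0T=mT$. Since $\int_\Omega G_01>0$, (6) gives $T\ne0$.

Now let $\varphi$ be as stated. It is smooth because $Q_0$ gains a derivative. Define a vector field $w$ and a function $u$ by

$$w_i=H_0(n_i\varphi),\qquad u=H_0\big((\xi\cdot n)\varphi\big)-x\cdot w .$$

Expanding along the inner normal gives

$$\gamma_0u=0,\qquad\gamma_1u=Q_0\varphi+m\varphi=(\mu+m)\varphi .$$

Since $\gamma_0\partial_iu=-n_i\gamma_1u$, the components of $Z=\nabla u+(\mu+m)w$ belong to $H_0^m(\Omega)$. Put

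$$q=(-\Delta)^mu=2m(-\Delta)^{m-1}\operatorname{div}w .$$

Then

$$(-\Delta)^mZ=\nabla q,\qquad(-\Delta)^{m-1}\operatorname{div}Z=\frac{\mu-m}{2m}\,q .$$

As $\operatorname{div}Z\in H_0^{m-1}(\Omega)$, both energies

$$J_1=\int_\Omega Z\cdot(-\Delta)^mZ=-\int_\Omega q\operatorname{div}Z,\qquad J_2=\int_\Omega\operatorname{div}Z\,(-\Delta)^{m-1}\operatorname{div}Z$$

are nonnegative. But $J_2=-\frac{\mu-m}{2m}J_1$. Hence $J_2=0$, so $\operatorname{div}Z=0$. Then $J_1=0$ and $Z=0$.

It follows that $q$ is constant and $u=qG_01$. Thus $(\mu+m)\varphi=qT$, which also forces $\mu=m$. ∎

*Proof of Theorem A.* By the hypothesis and (3), $Q_R$ is a positive operator for $0<R\le1$. By continuity, so is $Q_0$.

The Krein–Rutman theorem says that a compact positive operator on $C(\Gamma)$ with positive spectral radius has that radius as an eigenvalue, with a nonnegative eigenfunction. By Lemma 2, the spectral radius of $Q_0$ is therefore $m$, and $\epsilon T\ge0$ for some $\epsilon\in\{1,-1\}$.

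Put

$$\Phi=\sum_{j\ge0}(m+\tfrac12)^{-j}Q_0^j1\ \ge1 .$$

Then $Q_0\Phi=(m+\frac12)(\Phi-1)$, so $\Phi$ is smooth. Consequently $Q_R\Phi=Q_0\Phi+O(R)$, and

$$Q_R\Phi\le(m+\tfrac12+CR)\Phi\qquad(0\le R\le1).$$

Let $f\ge0$ and define

$$N(R)=\sup_{x,\zeta}\frac{\max\{-\epsilon F_f(R,x,\zeta),0\}}{\Phi(\zeta)} .$$

By (4), $N(R)=O(R^{m+1})$. Integrating (5) from $0$ and using the positivity of $Q_\rho$ gives

$$N(R)\le I(R):=\int_0^R\Big(\frac{m+1/2}\rho+C\Big)N(\rho)\,d\rho .$$

So the nonnegative function $R^{-m-1/2}e^{-CR}I(R)$ is nonincreasing. It tends to $0$ as $R\downarrow0$, and therefore vanishes.

We have shown that $\epsilon F_f\ge0$ whenever $f\ge0$. The integrand in (6) is then nonnegative for $f,\tilde f\ge0$, and so $G\ge0$. The same argument applies to each smaller dilate.

Statements 1 and 2 follow by scaling. For necessity in 2, write $G^{(M)}=((-\Delta)^m+M)^{-1}$ and use the convergent series $G^{(M')}=\sum_{j\ge0}(M-M')^j(G^{(M)})^{j+1}$ for $0\le M'\le M$. ∎

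## 4. Separation of variables in a ball

Let $\alpha=d/2-1$, $S=S^{d-1}$ and $\omega_d=|S|$. Let $Z_\ell^d(\eta\cdot\zeta)$ be the kernel of the orthogonal projection onto $\mathcal Y_\ell$. We use the classical identities

$$\sum_\ell\rho^\ell Z_\ell^d(\eta\cdot\zeta)=\frac{1-\rho^2}{\omega_d|\rho\eta-\zeta|^d},\qquad Z_\ell^d(-1)=\frac{(-1)^\ell\dim\mathcal Y_\ell}{\omega_d},\qquad(Z_\ell^d)'=2\pi Z_{\ell-1}^{d+2}.\tag{7}$$

For $\operatorname{Re}\nu\ge0$ and $s=r^2/4$, the function

$$\phi(r,z)=r^{\nu+1/2}\sum_{i\ge0}\frac{(zs)^i}{i!\,(\nu+1)_i}$$

solves $\phi''=\big((\nu^2-\frac14)r^{-2}+z\big)\phi$.

Let $A=\{a_1,\dots,a_k\}$ be a multiset of complex numbers. The divided difference of $\phi$ in $z$ at $a_1,\dots,a_{j+1}$ is

$$\frac{r^{\nu+1/2}}{(\nu+1)_j}\chi_j(s),\qquad\chi_j(s)=\sum_{i\ge0}\frac{\mathsf h_i(a_1,\dots,a_{j+1})\,s^{i+j}}{(i+j)!\,(\nu+j+1)_i},$$

where $\mathsf h_i$ is the complete homogeneous symmetric polynomial. Let $W_A(r,\nu)$ be the Wronskian in $r$ of these divided differences for $0\le j<k$, with $W_\emptyset=1$. For distinct $a_j$, it is the Wronskian of the $\phi(\cdot,a_j)$ divided by their Vandermonde determinant. So it is symmetric and entire in the $a_j$.

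Let $D_A$ be the Wronskian of $\chi_0,\dots,\chi_{k-1}$ in $s$, and put $p_A=W_A'/W_A$. Then

$$W_A=c_k(\nu)\,r^{k\nu+k^2/2}D_A,\qquad rp_A=k\nu+\frac{k^2}2+E_A,\qquad E_A:=r\partial_r\log D_A.\tag{8}$$

Here $c_k(\nu)\ne0$, and $c_k(\nu)>0$ for real $\nu$. The function $D_A$ depends only on $\nu$ and the products $r^2a_j$, and it equals $1$ at $r=0$.

As $|\nu|\to\infty$ in $\operatorname{Re}\nu\ge0$, the series gives $\chi_j=s^j/j!+b_js^{j+1}/(\nu+1)+O(|\nu|^{-2})$, locally uniformly in complex $s$ and $A$. Hence

$$E_A=\frac{b(r,A)}{\nu+1}+O(|\nu|^{-2}).\tag{9}$$

Now suppose $L=\prod_{a\in A}(-\Delta+a)$ is invertible in the ball $B_R$. Take $\nu=\alpha+\ell$ and $Y\in\mathcal Y_\ell$. The functions $r^\ell\chi_j(s)Y$ are smooth solutions of $Lu=0$, so invertibility implies $W_A(R,\nu)\ne0$.

Let $h_\nu$ be the combination of the divided differences that equals $(R-r)^{m-1}/(m-1)!+O((R-r)^m)$. Their span is annihilated by an operator $\partial_r^m-p_A\partial_r^{m-1}+\cdots$, so $h_\nu^{(m)}(R)=p_A(R,\nu)h_\nu^{(m-1)}(R)$. Therefore, in $B_R$,

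$$HY=\Big(\frac Rr\Big)^{(d-1)/2}h_\nu(r)\,Y,\qquad KY=\Big(\frac{m(d-1)}{2R}-p_A(R,\nu)\Big)Y.\tag{10}$$

The expansion of $\chi_j$ also gives

$$HY=\Big(\frac rR\Big)^\ell\Big[\frac1{(m-1)!}\Big(\frac{R^2-r^2}{2R}\Big)^{m-1}+O(1/\ell)\Big]Y .$$

This has the following consequence.

$(*)$ *For $0<r<R$, the kernel $H(r\theta,\zeta)$ is a real analytic function of $\theta\cdot\zeta\in[-1,1]$ that is not identically zero.*

**Lemma 3.** *If $L$ is coercive in $B$ and positivity preserving in $B_R$ for all $R\le1$, then $G(x,y)>0$ for all $x\ne y$ in $B$.*

*Proof.* Write $H^R\ge0$ for the kernel $H$ of $B_R$. By (2) and (6),

$$G(x,y)=\int_{\max(|x|,|y|)}^1\int_{\partial B_R}H^R(x,\zeta)H^R(y,\zeta)\,d\sigma(\zeta)\,dR$$

almost everywhere. By Fatou's lemma, the inequality "$\ge$" holds for all $x\ne y$. The integral is positive by $(*)$ if $x,y\ne0$. The same is true if one point is $0$, because $H^R(0,\zeta)$ is independent of $\zeta$, analytic in $R$, and positive for small $R$. ∎

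## 5. Proof of Theorem B

Let $L=(-\Delta)^m+M$ in $B$, with $M\ge0$ for now. Write $t=\eta\cdot\zeta$ and $\delta=|\eta-\zeta|=\sqrt{2(1-t)}$. In this section the subscript $d$ indicates the dimension. Normalize the boundary kernel by

$$\hat\kappa_d(t,M)=\frac{\omega_d}{2m}\,\delta^d\,\kappa_d(t,M).$$

**Lemma 4.** *The function $\hat\kappa_d$ extends continuously to $[-1,1]\times[0,\infty)$, and*

$$\hat\kappa_d(1,M)=\hat\kappa_d(t,0)=1,\qquad\hat\kappa_d(-1,M)=1-2^d\Theta(M).$$

*Proof.* The Poisson integral of a distribution on $S$ converges to it locally uniformly wherever the distribution is smooth. So (7), (8) and (10) give, for $t<1$,

$$\kappa_d(t,M)=-\lim_{\rho\uparrow1}\sum_\ell\rho^\ell p_A(1,\alpha+\ell)Z_\ell^d(t)=\frac{2m}{\omega_d\delta^d}-\lim_{\rho\uparrow1}\sum_\ell\rho^\ell E_A(1,\alpha+\ell)Z_\ell^d(t).\tag{11}$$

For $M=0$ we have $E_A=0$.

For $M$ in a compact set, $E_A(1,\cdot)$ is holomorphic in a half-plane $\operatorname{Re}\nu\ge\nu_1$. By (9) and Laplace inversion, it is the Laplace transform of a function that is continuous in $(y,M)$ and is $O(e^{\nu_1y})$. Thus

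$$E_A(1,\alpha+\ell)=\int_0^1e^{-\ell y}\check E(y,M)\,dy+O(e^{-\ell}),$$

with $\check E$ bounded and continuous. At $\rho=e^{-y}$, the Poisson kernel in (7) is at most $Cy(y+\delta)^{-d}\le Cy^{-1/2}\delta^{3/2-d}$. So the last limit in (11) is continuous in $(t,M)$ for $t<1$, and it is $O(\delta^{3/2-d})$ locally uniformly in $M$. This proves everything except the value at $t=-1$.

For that value, attach the parameter $M$ as a superscript. In any ball, (1) gives

$$\int_\Gamma\tilde g\,(K^{(M')}-K^{(M)})g=(M-M')\int H^{(M)}g\;H^{(M')}\tilde g.\tag{12}$$

Take $Y\in\mathcal Y_\ell$ real, of norm one in $L^2(S)$. By (10) and (12),

$$\partial_Mp_A(R,\alpha+\ell)=R^{1-d}\|H^RY\|_{L^2(B_R)}^2 .$$

For $f=v(r)Y$, formulas (2) and (6) give

$$\langle Gf,f\rangle=\int_0^1R^{1-d}\langle f,H^RY\rangle_{L^2(B_R)}^2\,dR .$$

Summing over an orthonormal basis of smooth functions of this form yields

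$$\sum_j\frac1{\lambda_{\ell,j}+M}=\int_0^1\partial_Mp_A(R,\alpha+\ell)\,dR=\partial_M\log D_A(1,\alpha+\ell).$$

Here $D_A$ depends on $(r,M)$ only through $Mr^{2m}$. Hence $E_A(1,\alpha+\ell)=2m\sum_jM/(\lambda_{\ell,j}+M)$. Insert this into (11) at $t=-1$. ∎

The functions $h_\nu$ and $p_A(\cdot,\nu)$ do not depend on $d$. Passing from $d$ to $d+2$ replaces $\alpha$ by $\alpha+1$. Regard $H_d(r\theta,\zeta)$ as a function of $r$ and $t=\theta\cdot\zeta$. Then (7), (10) and (11) give

$$\partial_tH_d=2\pi rH_{d+2},\qquad\partial_t\kappa_d=2\pi\kappa_{d+2}.\tag{13}$$

Since $\omega_{d+2}=2\pi\omega_d/d$, it follows that

$$\frac{\omega_d\delta^d}{2m}\big(2(1-t)\partial_t\kappa_d-d\kappa_d\big)=2(1-t)\partial_t\hat\kappa_d=d(\hat\kappa_{d+2}-\hat\kappa_d).\tag{14}$$

**Lemma 5.** *Fix $M\ge0$. If $H_d\ge0$ and $H_{d+2}\ge0$, then $\hat\kappa_d$ is nondecreasing in $t$ and $\hat\kappa_{d+2}\ge\hat\kappa_d$.*

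*Proof.* For $e\in\mathbb R^d$, write $x_e=x\cdot e$ and consider the conformal generators

$$X_c=(1+|x|^2)\partial_e-2x_e\,x\cdot\nabla-c\,x_e=(1-r^2)\theta_e\partial_r+(r+r^{-1})\nabla_e-c\,r\theta_e .$$

Here $\nabla_e$ is differentiation on $S$ along the tangential part of $e$. A direct computation gives $\Delta X_c=X_{c+4}\Delta+2(d-2-c)\partial_e$. Iterating, we obtain $\Delta^mX_{d-2m}=X_{d+2m}\Delta^m$.

Take $g,\tilde g\in C^\infty(S)$ with disjoint supports, and put $u=X_{d-2m}Hg\in\mathcal E$. Then

$$Lu=4mMx_eHg,\qquad\gamma_0u=(2\nabla_e-(d-2)\theta_e)g .$$

Outside the support of $g$, we also have $\gamma_1u=(2\nabla_e-d\theta_e)Kg$.

Apply (1) to $u$ and $H\tilde g$, and integrate by parts using $\int_S\nabla_e\psi=(d-1)\int_S\theta_e\psi$. This gives

$$4mM\int_Bx_e\,Hg\,H\tilde g=\int_S\tilde g\,(2\nabla_e-d\theta_e)Kg+\int_Sg\,(2\nabla_e-d\theta_e)K\tilde g .$$

Fubini's theorem applies on the left, since $H\ge0$ and $H1$ is bounded. Hence, for almost every $(\eta,\zeta)$,

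$$4mM\int_Bx\,H(x,\eta)H(x,\zeta)\,dx=(\eta+\zeta)\big(2(1-t)\partial_t\kappa_d-d\kappa_d\big).\tag{15}$$

Take the scalar product with $e=\eta+\zeta\ne0$. Let $x^*$ be the reflection of $x$ in $e^\perp$. If $x\cdot e>0$, then $x\cdot\eta>x^*\cdot\eta$ and $x\cdot\zeta>x^*\cdot\zeta$. By (13) and the hypotheses,

$$H(x,\eta)H(x,\zeta)\ge H(x^*,\eta)H(x^*,\zeta).$$

So the left side of (15) has nonnegative scalar product with $e$. All three expressions in (14) are therefore nonnegative. ∎

*Proof of Theorem B.* Let $M_c\in(0,\infty]$ be the first zero of $\hat\kappa_d(-1,\cdot)$. Let $\mathcal I$ be the set of finite $M\in[0,M_c]$ such that $\hat\kappa_d$ and $\hat\kappa_{d+2}$ are nonnegative on $[-1,1]\times[0,M]$. It is a closed interval containing $0$.

Suppose $M\in\mathcal I$ and $M<M_c$. Theorem A, in dimensions $d$ and $d+2$, gives $H_d\ge0$ and $H_{d+2}\ge0$. By Lemma 5,

$$\hat\kappa_{d+2}(t,M)\ge\hat\kappa_d(t,M)\ge\hat\kappa_d(-1,M)>0\qquad(-1\le t\le1).$$

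By Lemma 4, $\mathcal I$ then contains numbers larger than $M$. Hence $\mathcal I$ contains every finite $M\in[0,M_c]$. Theorem A and Lemma 3 give $G>0$ for these $M$.

If $M_c$ were infinite, the resolvent would be positive for all $M\ge0$. By the first Beurling–Deny criterion, the form domain $H_0^m(B)$ would then be invariant under $u\mapsto|u|$. This is false for $m\ge2$. So $M_c<\infty$, and by Lemma 4 it is the least positive root of $\Theta=2^{-d}$.

Suppose that $G^{(M)}\ge0$ for some $M>M_c$. By (12), Fatou's lemma and $(*)$, for all $\eta\ne\zeta$,

$$\kappa_d(t,M_c)-\kappa_d(t,M)\ge(M-M_c)\int_BH^{(M)}(x,\eta)H^{(M_c)}(x,\zeta)\,dx>0 .$$

Then $\kappa_d(-1,M)<0$, a contradiction.

For $-\lambda_1<M<0$, the Neumann series gives $G^{(M)}\ge G^{(0)}>0$. At $M=-\lambda_1$ the operator is not invertible. Finally, since $G^{(0)}\ge0$, there is a first eigenfunction $\varphi_1\ge0$. For any $M<-\lambda_1$ at which $L$ is invertible, $G^{(M)}\varphi_1=\varphi_1/(\lambda_1+M)$, so positivity fails. ∎

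## 6. Proof of Theorem C

Write $A+z$ and $A-a$ for adjoining and removing one element of a multiset. Put

$$q_A=(\nu^2-\tfrac14)r^{-2}-2p_A',\qquad\psi_{A,z}=W_{A+z}/W_A .$$

Where $W_A\ne0$, Crum's theorem [18] and Jacobi's identity for Wronskians give

$$\psi_{A,z}''=(q_A+z)\psi_{A,z},\qquad\psi_{A,a}\psi_{A,b}'-\psi_{A,a}'\psi_{A,b}=(b-a)\frac{W_{A+a+b}}{W_A}.\tag{16}$$

Differentiating the second identity gives

$$(W_{A+a+b}/W_A)'=\psi_{A,a}\psi_{A,b}.\tag{17}$$

All these identities extend to repeated parameters by continuity.

Where the Wronskians involved are nonzero, (16) and (17) yield the classical superposition formula for Darboux transformations,

$$(p_{A+b}-p_{A+a})(p_{A+a+b}-p_A)=b-a .$$

Letting $b\to a$ and renaming the multiset gives $\partial_{a_j}p_A=1/(p_{A+a_j}-p_{A-a_j})$. For fixed $\nu$, $rp_A$ depends only on the products $r^2a_j$. Therefore

$$rp_A'=-p_A+2\sum_{a\in A}\frac a{p_{A+a}-p_{A-a}}.\tag{18}$$

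**Lemma 6.** *Let $\operatorname{Re}\nu>0$ and $\operatorname{Im}\nu>0$. Let $A$ be a finite multiset in $[0,\infty)$ and let $z\in\mathbb R$. Then for all $r>0$,*

$$W_A\ne0,\qquad W_{A+z}\ne0,\qquad\operatorname{Im}q_A>0,\qquad\operatorname{Im}(p_{A+z}-p_A)>0 .$$

*Proof.* We use induction on $k=|A|$. The assertion for smaller multisets gives, on $(0,\infty)$,

$$W_A\ne0,\qquad\operatorname{Im}p_A\ge0,\qquad\operatorname{Im}(p_A-p_{A-a})>0\quad(a\in A).$$

For $k=0$ these statements are trivial.

By (8), $r^2q_A\to(\nu+k)^2-\frac14$ as $r\downarrow0$. So $\operatorname{Im}q_A>0$ near $0$.

Suppose $\operatorname{Im}q_A>0$ on $(0,r_0)$. For real $z$, the function $\psi=\psi_{A,z}$ is $r^{\nu+k+1/2}$ times a function that is analytic and nonzero at $0$. So (16) gives

$$\operatorname{Im}(\psi'\overline\psi)(r_0)=\int_0^{r_0}\operatorname{Im}q_A\,|\psi|^2\,dr>0 .$$

Thus $W_{A+z}\ne0$ and $\operatorname{Im}(p_{A+z}-p_A)>0$ at $r_0$.

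Taking $z=a\in A$ shows that every denominator in (18) has positive imaginary part at $r_0$. Since $a\ge0$, we obtain $\operatorname{Im}p_A'(r_0)\le0$. Consequently

$$\operatorname{Im}q_A(r_0)\ge\operatorname{Im}(\nu^2)/r_0^2>0 .$$

So $\operatorname{Im}q_A$ has no first zero, and the conclusions hold for every $r_0$. ∎

*Proof of Theorem C.* Let $A'=\{a_1,\dots,a_{m-1}\}$ and $A=A'+a_m$.

*Step 1: $W_A(r,\nu)>0$ for $0<r\le1$ and all real $\nu\ge\alpha$.*

For real $\nu\ge0$, the Wronskian of any multiset in $[0,\infty)$ is positive on $(0,\infty)$. This is clear for at most one element, and it follows in general by induction on integrating (17) from $0$.

In particular, $q_{A'}$ is real for $\nu\ge0$ and holomorphic in $\nu$ near $(0,\infty)$. By Lemma 6 it has positive imaginary part above this half-line. It is therefore nondecreasing in real $\nu\ge0$.

Write $\psi_\nu=\psi_{A',a_m}$. Since $L$ is invertible in every $B_r$ with $r\le1$, we have $\psi_\alpha>0$ on $(0,1]$. For $\nu>\alpha$, the Wronskian $\psi_\nu'\psi_\alpha-\psi_\nu\psi_\alpha'$ vanishes at $0$. Its derivative is

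$$\big(q_{A'}(r,\nu)-q_{A'}(r,\alpha)\big)\psi_\nu\psi_\alpha .$$

So $\psi_\nu/\psi_\alpha$ is nondecreasing as long as it is positive, and it cannot reach zero. This proves Step 1.

*Step 2: the boundary kernel of $B_R$ is nonnegative for $R\le1$.*

Put

$$\Psi(\lambda)=p_A\big(R,\sqrt{\alpha^2+\lambda}\big)-p_A(R,\alpha).$$

By Step 1, Lemma 6 and conjugation symmetry, $\Psi$ is holomorphic in $\mathbb C\setminus(-\infty,0]$, is real on $(0,\infty)$, and maps the upper half-plane into itself. Also $\Psi(0+)=0$. Any such function has a representation

$$\Psi(\lambda)=b\lambda+\int_{(0,\infty)}\frac\lambda{\lambda+y}\,d\mu(y)$$

with $b\ge0$, $\mu\ge0$ and $\int(1+y)^{-1}d\mu<\infty$ [19, Theorem 6.2].

The operator $-\Delta_S$ acts on $\mathcal Y_\ell$ as multiplication by $(\alpha+\ell)^2-\alpha^2$. So (10) says that $K=c-\Psi(-\Delta_S)$ for a constant $c$. For smooth $g,\tilde g\ge0$ with disjoint supports, the local terms vanish and

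$$\langle Kg,\tilde g\rangle_{L^2(S)}=\int_{(0,\infty)}y\,\big\langle(y-\Delta_S)^{-1}g,\tilde g\big\rangle\,d\mu(y)\ge0,$$

by the maximum principle on $S$. Thus $\kappa\ge0$. Theorem A and Lemma 3 now give $G>0$.

*Step 3: the exact range for $\Delta^2-\tau\Delta$.*

The first buckling eigenvalue of $B$ is classically $j^2$, where $j=j_{d/2,1}$. So the operator is coercive for $\tau>-j^2$, and the first part of the theorem applies. It is not invertible for $\tau=-j^2$.

Let $\tau=-\beta^2$ with $\beta>j$, and suppose the operator is invertible. Put $w(r)=r^{-\alpha}J_\alpha(\beta r)$. Then $w-w(1)$ is a radial solution that vanishes on $\partial B$, so it is a multiple of $H1$.

Since $w''+(d-1)w'/r+\beta^2w=0$, the energy $w'^2+\beta^2w^2$ is strictly decreasing. At $r_1=j/\beta<1$ we have $w'(r_1)=0$, and $w(r_1)<0$ by the interlacing of Bessel zeros. Also $w'(0)=0$ and $w(0)>0$. Hence

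$$w(r_1)<w(1)<w(0).$$

So $H1$ changes sign, and the operator is not positivity preserving. ∎
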